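\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Tr}{\mathcal T}
\newcommand{\Rm}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\Ch}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Optimal range and lifetime in multiple wells]{Optimal range and lifetime of the almost invariant manifold in the Gross--Pitaevskii equation with multiple well potential}
\author{Claude}
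\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical Gross--Pitaevskii equation with an $n$-well potential in any dimension $d$. We prove that the span of the lowest $n$ eigenfunctions is deformed into a manifold $\M$ which is almost invariant for exponentially long times, as soon as $g=|\epsilon|\hbar^{-1-d\sigma/2}$ is small. Here $\epsilon|\psi|^{2\sigma}\psi$ is the nonlinearity. This condition is also necessary. For one-dimensional traps, a solution at distance $\delta$ from $\M$ stays at distance $O(\delta)$ for a time $1/(g\delta)$, and longer in the energy norm. In the higher norms the scale $1/(g\delta)$ is sharp: we construct a double well potential for which a cascade of $1:2$ resonances multiplies the distance by an arbitrary factor on this scale. In particular the exponential stability theorem of Bambusi and Sacchetti cannot be made uniform in $\delta$. The proof rests on a normal form which needs no information on the spectrum.
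\end{abstract}

\maketitle

\section{Introduction}

This paper concerns low energy solutions of
\begin{equation}\label{nls}
i\hbar\dot\psi^t=H_0\psi^t+\epsilon|\psi^t|^{2\sigma}\psi^t,\qquad H_0=-\hbar^2\Delta+V,\qquad \|\psi^0\|_{L^2(\R^d)}=1,
\end{equation}
where $\sigma\ge1$ is an integer, $\epsilon\ne0$, and $V$ has $n$ nondegenerate wells of equal depth and equal harmonic ground energy.

For small $\hbar$ the lowest $n$ eigenvalues of $H_0$ lie in an interval of length $2\omega=o(\hbar)$, followed by a gap of order $\hbar$. Their eigenfunctions span a space $\Phi_0$, in which the linear tunneling takes place. The nonlinear term destroys the invariance of $\Phi_0$. One wants to know for which $\epsilon$, and for how long, a description by $n$ modes survives.

For double wells, times of the order of the beating period were treated in \cite{GMS,Sa}; see \cite{MW} for longer times near the symmetry breaking bifurcation. For $d\le2$, conservation of energy keeps solutions forever within $|\epsilon|^{1/2}$ of $\Phi_0$, up to a power of $\hbar$ \cite{BS2}. That bound is too weak to follow the tunneling for long times. The strongest result known to us is due to Bambusi and Sacchetti \cite{BS}. They take $d=1$ and a trapping potential, and assume
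\[
\mu:=\omega+|\epsilon|\hbar^{-\sigma}\ll\hbar^{3/2}.
\]
They construct a manifold at distance $O(\mu\hbar^{-3/2})$ from $\Phi_0$. Solutions starting $\delta$-close to it stay $O(\delta)$-close for times of order $\hbar/(\mu\delta)$, provided $\delta\ge\exp(-c\hbar^{3/2}/\mu)$ (see Remark \ref{misprint} about this time scale).

In the general theory of slow--fast Hamiltonian systems, Kristiansen and Wulff \cite{KW} construct exponentially accurate slow manifolds with infinitely many fast modes, but prove stability only for polynomial times. For finitely many fast modes, energy separation without non-resonance conditions is known for times of any polynomial order \cite{GHL,BGPP}.

We prove the following.
\begin{itemize}
\item The manifold exists and is stable for exponentially long times in every dimension, also when $H_0$ has continuous spectrum. The only smallness condition on $\epsilon$ is $|\epsilon|\ll\hbar^{1+d\sigma/2}$ (Theorem \ref{main}). For $d=1$ this replaces $|\epsilon|\ll\hbar^{3/2+\sigma}$. The distance from $\Phi_0$, the exponent and the stability time improve as well.
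\item The condition on $\epsilon$ and the distance from $\Phi_0$ are optimal (Theorem \ref{range}).
\item It is natural to hope that the time is exponentially long for \emph{every} small $\delta$. In the norms of \cite{BS} this is false, and in our higher norms the time scale $1/(g\delta)$ is attained (Theorem \ref{sharp}).
\end{itemize}

The normal form of \cite{BS} is built monomial by monomial, and the estimate of the homological equation depends on a count of eigenvalues. We instead average along the linear flow against a kernel with compactly supported Fourier transform. This removes all non-resonant terms at once, and the estimates do not see the spectrum. Such kernels are standard in quantum spin systems \cite{HW}, where Yin and Lucas \cite{YL} iterate them to prove prethermalization. Our iteration scheme is the usual one \cite{Ba,BS}, and the use of spectral clusters in dimension one comes from \cite{BS}. Theorem \ref{sharp} follows the strategy of embedding a finite resonant model in the equation, as in \cite{CKSTT}. The model which appears here is the dyadic model of fluid mechanics \cite{KP}.

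Section \ref{results} contains the statements and Section \ref{proofs} the proofs. The product estimate is proved in Appendix \ref{appA}, and two elementary lemmas in Appendix \ref{appB}.

\section{Main results}\label{results}

Below, $c$ and $C$ are small and large positive constants, independent of $\hbar,\epsilon,t$ and of the parameters $\nu,\gamma,\delta$. We always take $\hbar$ small.

\subsection{Linear theory}

\begin{hypothesis}\label{hyp}
The potential $V\in C^\infty(\R^d)$ is real, and:
\begin{itemize}
\item[i.] $V\ge1$, with equality exactly at $x_1,\dots,x_n$, and $\liminf_{|x|\to\infty}V>1$;
\item[ii.] the Hessians $V''(x_j)$ are positive definite, and $\operatorname{tr}V''(x_j)^{1/2}$ does not depend on $j$;
\item[iii.] $|\partial^\alpha V|\le C_\alpha V$ for every $\alpha$.
\end{itemize}
\end{hypothesis}

We speak of a \emph{one-dimensional trap} if moreover $d=1$ and $V\ge c(1+x^2)$.

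We use the harmonic approximation \cite{Si,He}. For each $k$, the $k$-th eigenvalue of $(H_0-1)/\hbar$ converges to the $k$-th eigenvalue of the direct sum of the oscillators $-\Delta+\frac12y\cdot V''(x_j)y$. The corresponding spectral subspaces converge in $L^2$ after the dilations $x=x_j+\sqrt\hbar\,y$. Let $\lambda_1\le\dots\le\lambda_n$ be the lowest eigenvalues of $H_0$, and put
\[
A=\frac{H_0-\lambda_1}{\hbar},\qquad \tau=\frac{\lambda_n-\lambda_1}{\hbar}=\frac{2\omega}\hbar .
\]
Then $\lambda_1=1+O(\hbar)$, $\tau\to0$, and for some $a>0$ independent of $\hbar$
\begin{equation}\label{gap}
\operatorname{spec}A\subset[0,\tau]\cup[a,\infty).
\end{equation}
We denote by $\Pi$ the orthogonal projector on $\Phi_0$, and $\Pi_c=1-\Pi$.

\subsection{The nonlinear system: analytic framework}

Fix an integer $s>d/2$. For $\kappa=\hbar$ or $\kappa=1$ define
\[
K=1+\frac{H_0-1}{\kappa},\qquad \|\phi\|_s=\|K^{s/2}\phi\|_{L^2},\qquad \X^s=D(K^{s/2}),\qquad \ell=\hbar\kappa^{-1/2}.
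\]
The choice $\kappa=1$ gives the norms of \cite{BS}. The choice $\kappa=\hbar$ is adapted to the width of the ground state, and we call $\|\cdot\|_1$ with $\kappa=\hbar$ the \emph{energy norm}. In both cases $K\asymp1+\theta A$, with $\theta=\hbar/\kappa\le1$. We write $\dist_s$ for the distance in $\X^s$, and $\dist_0$ for that in $L^2$.

\begin{lemma}\label{algebra}
One has $\|\phi\|_{L^\infty}\le C\ell^{-d/2}\|\phi\|_s$ and $\|\phi_1\phi_2\|_s\le C\ell^{-d/2}\|\phi_1\|_s\|\phi_2\|_s$.
\end{lemma}

Hence \eqref{nls} is locally well posed in $\X^s$ \cite[\S6.1]{Pa}, and the size of the nonlinearity is
\[
g:=|\epsilon|\hbar^{-1}\ell^{-d\sigma}=
\begin{cases}|\epsilon|\hbar^{-1-d\sigma/2}&\text{if }\kappa=\hbar,\\ |\epsilon|\hbar^{-1-d\sigma}&\text{if }\kappa=1.\end{cases}
\]

\begin{remark}
Hypothesis \ref{hyp}.iii is used only for Lemma \ref{algebra}. It is not needed if $d=s=1$. For $d=\kappa=1$ it can be replaced by the growth condition of \cite{BS}, by Theorem 1 and Corollary 1 of that paper.
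\end{remark}

\subsection{The nonlinear system: almost invariant manifold}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. There is $\nu_*>0$ such that the following holds whenever $\tau+g\le\nu\le\nu_*$. Put
\[
\delta_*=\Big(\frac{g}{e\nu}\Big)^{c/\nu}\le e^{-c/\nu}.
\]
There is an analytic embedding $\Tr$ of $\{u\in\Phi_0:\|u\|_{L^2}<2\}$ into $\X^s$, with gauge invariant image $\M$, such that
\begin{itemize}
\item[i.] $\|\Tr(u)-u\|_s\le Cg$.
\end{itemize}
Let $\delta_*\le\delta\le c$ and $\dist_s(\psi^0,\M)\le\delta$. Then the solution exists for the times indicated below, and:
\begin{itemize}
\item[ii.] in any dimension, for $|t|\le c\,g^{-1}\delta^{-1/(s+1)}$,
\[
\dist_0(\psi^t,\M)\le C\delta,\qquad \dist_s(\psi^t,\M)\le C\delta(1+g|t|)^{s/2}\le C\delta^{1/2};
\]
\item[iii.] for a one-dimensional trap,
\[
\dist_s(\psi^t,\M)\le C\delta\qquad\text{for}\quad|t|\le\frac{c}{g\delta};
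\]
\item[iv.] for a one-dimensional trap, in the energy norm,
\[
\dist_1(\psi^t,\M)\le C\delta\qquad\text{for}\quad|t|\le\frac{c}{g\delta\,\nu|\log(\nu\delta)|}.
\]
\end{itemize}
\end{theorem}

The natural choice is $\nu=\tau+g$. Since $\tau\to0$, the only real assumption is that $g$ is small.

\begin{remark}
For $d=\kappa=1$ one has $\tau+g\asymp\mu/\hbar$. So already in the norms of \cite{BS}, items i and iii replace $\hbar^{3/2}$ by $\hbar$ in the threshold, in the distance and in the exponent. Moreover $\omega$ disappears from the distance and from the time, and the exponent gains a factor $\log(e\nu/g)$.
\end{remark}

\subsection{The nonlinear system: the reduced energy}

Let
\[
\Ha_0=\int\bar\psi A\psi\,dx,\qquad P=\frac{\epsilon}{\hbar(\sigma+1)}\int|\psi|^{2\sigma+2}dx,\qquad \mathcal K_0=(\Ha_0+P)|_{\Phi_0}.
\]
The function $\mathcal K_0$ has size $\tau+g$. It is the Hamiltonian of the $n$-mode approximation, that is, at leading order, of a discrete nonlinear Schr\"odinger equation \cite[Lemma 1]{BS}.

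\begin{corollary}\label{cor}
Let $\kappa=\hbar$ and $\tau+g\le\nu\le\nu_*$. The estimates
\[
\|\Pi_c\psi^t\|_s\le Cg,\qquad|\mathcal K_0(\Pi\psi^t)-\mathcal K_0(\Pi\psi^0)|\le Cg^2
\]
hold for $|t|\le e^{c/\nu}$ if $\psi^0\in\M$, in any dimension. For a one-dimensional trap and $s=1$, they hold for $|t|\le c/(g^2\nu|\log g|)$ if $\psi^0\in\Phi_0$.
\end{corollary}

For data in $\Phi_0$ this gains almost a full power of the small parameter over \cite[Corollary 2]{BS}. For a symmetric double well, the level sets of $\mathcal K_0$ on the unit sphere separate beating from self-trapped motions \cite{GMS}. The corollary confines $\Pi\psi^t$ near one of them.

\subsection{Optimality and the double well potential}

Here $\kappa=\hbar$. The first result shows that item i is sharp, and that no solution stays near $\Phi_0$ unless $g$ is small.

\begin{theorem}\label{range}
Assume Hypothesis \ref{hyp}. For every $\epsilon$ and every solution $\psi\in C([0,1],\X^s)$ of \eqref{nls},
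\[
\sup_{0\le t\le1}\|\Pi_c\psi^t\|_s\ge c\min(g,1).
\]
\end{theorem}

Now let $d=\sigma=1$, $n=2$, $\epsilon>0$, and fix $s\ge2$. Let $V_0$ be an even double well potential equal to $1+(|x|-1)^2$ for $|x|\ge1/2$. Let $\V$ be the set of potentials $V_0+W$, where $W$ is smooth, even, supported in $1\le|x|\le2$, and $\|W\|_{C^{s+3}}\le1/2$. In particular $W$ is flat at $\pm1$. These potentials satisfy our hypotheses and those of \cite{BS}, and the constants of Theorem \ref{main} are uniform on $\V$. By Agmon's estimate \cite{He}, there is $\Gamma>0$ such that $\tau\le e^{-\Gamma/\hbar}$ on $\V$.

\begin{theorem}\label{sharp}
Prescribe functions $g=g(\hbar)>0$ and $\delta=\delta(\hbar)$, and put $\nu=g+e^{-\Gamma/\hbar}$. Assume $g=O(\hbar^\infty)$, $\delta\to0$ and $\delta\ge\delta_*$. There is $V\in\V$, independent of $\hbar$, with the following property. For every $\Lambda>1$ there are $T>0$ and a sequence $\hbar\to0$ along which:
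\begin{itemize}
\item[i.] some solution satisfies $\dist_s(\psi^0,\M)\le\delta$ and $\dist_s(\psi^t,\M)\ge\Lambda\delta$ at a time $0<t\le T/(g\delta)$, where $\M$ is the manifold constructed for Theorem \ref{main};
\item[ii.] if $\delta/g\to\infty$, some solution satisfies $\|H_0^{s/2}\Pi_c\psi^0\|_{L^2}\le\delta$ and $\|\Pi_c\psi^t\|_{L^2}\ge\Lambda\delta$ at a time $0<t\le T/(g\delta)$.
\end{itemize}
\end{theorem}

By item i, the constant $c$ in Theorem \ref{main}.iii cannot be replaced by a quantity tending to infinity, for any $\delta$ down to $\delta_*$.

\begin{remark}\label{misprint}
Item ii does not refer to $\M$, and applies to all the norms of \cite{BS} of index at most $s$. Take $g=e^{-\Gamma/\hbar}$ and $\delta=g^{1/2}$. Then no manifold at distance $o(\delta)$ from $\Phi_0$ has the stability property beyond times of order $g^{-3/2}$. Thus no exponential time uniform in $\delta$ is possible in those norms.

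Theorem 2 in the arXiv version of \cite{BS} displays the time $1/(C\hbar\mu\delta)$. What is proved there (Theorem 7, in the variable $t/\hbar$) is $\hbar/(C\mu\delta)$. The example just given shows that the larger scale fails for $\sigma=1$.
\end{remark}

\begin{remark}
We do not prove that $\delta_*$, or the time in Theorem \ref{main}.ii, is optimal. We also leave open whether a time uniform in $\delta$ holds in the energy norm, which the cascade of Theorem \ref{sharp} conserves.
\end{remark}

\section{Proof of the main results}\label{proofs}

\subsection{Hamiltonian formalism}

After removing the phase $e^{-i\lambda_1t/\hbar}$, equation \eqref{nls} reads $i\dot\psi=\nabla_{\bar\psi}(\Ha_0+P)$. We complexify, treating the components of $\xi=(\psi,\bar\psi)\in\X^s\times\X^s$ as independent. The norm $\|\xi\|$ is the larger of their norms, and $B_R$ is the open ball of radius $R$. Set
\[
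X_F=(-i\nabla_{\bar\psi}F,\,i\nabla_\psi F),\qquad|F|_R=\sup_{B_R}\|X_F\|,\qquad U_t\xi=(e^{-itA}\psi,e^{itA}\bar\psi).
\]
The linear flow $U_t$ is a strongly continuous group of symplectic isometries.

Let $\A_R$ be the class of holomorphic functions $F$ on $B_R$ which are real on real states, are gauge invariant, vanish to order $2\sigma+2$ at the origin, and have $X_F$ holomorphic with $|F|_R<\infty$. Their flows preserve the $L^2$ norm. Lemma \ref{algebra} gives $|P|_R\le CgR^{2\sigma+1}$. Let $F^{[m]}$ be the Taylor polynomial of $F$ of degree $2m$. The Schwarz lemma and Cauchy's inequality give, for $r\le R/2$,
\begin{equation}\label{schwarz}
|F|_r\le(r/R)^{2\sigma+1}|F|_R,\qquad|F-F^{[m]}|_r\le2(r/R)^{2m+1}|F|_R .
\end{equation}

We write $\D G=\frac d{dt}G\circ U_t|_{t=0}$. On $\X^{s+2}$ one has
\begin{equation}\label{skew}
d\Ha_0\cdot X_G=-\D G,
\end{equation}
and the left side is continuous on $\X^s$. Data in $\X^{s+2}$ give solutions of class $C^1$ in $\X^s$. For these the weak form of Hamilton's equations is invariant under symplectic maps of $\X^s$. By density, such maps conjugate the equations in Duhamel form for all data.

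\subsection{Solution of the homological equation}

The \emph{spectrum} of a bounded function of $t$ is the support of its Fourier transform.

\begin{definition}
A function $F\in\A_R$ is \emph{$\gamma$-resonant} if, for every $\xi\in B_R$, the spectrum of $t\mapsto F(U_t\xi)$ lies in $[-\gamma,\gamma]$.
\end{definition}

Fix a real even Schwartz function $\rho$ such that $\hat\rho(\lambda)=\int\rho(t)e^{-i\lambda t}dt$ is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Put $\chi(t)=\operatorname{sgn}(t)\int_{|t|}^\infty\rho$.

\begin{lemma}\label{homol}
For $F\in\A_R$ and $\gamma>0$ define
\[
\langle F\rangle=\int_\R\gamma\rho(\gamma t)\,F\circ U_t\,dt,\qquad G=-\int_\R\chi(\gamma t)\,F\circ U_t\,dt .
\]
Both belong to $\A_R$, the function $\langle F\rangle$ is $\gamma$-resonant, and
\[
d\Ha_0\cdot X_G=\langle F\rangle-F,\qquad|\langle F\rangle|_R\le C|F|_R,\qquad|G|_R\le C\gamma^{-1}|F|_R .
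\]
\end{lemma}

\begin{proof}
Since $X_{F\circ U_t}=U_{-t}X_F\circ U_t$, we have $|F\circ U_t|_R=|F|_R$. The bounds follow because $\rho,\chi\in L^1$. The function $t\mapsto\langle F\rangle(U_t\xi)$ is a convolution with $\gamma\rho(\gamma\,\cdot)$, so its spectrum lies in $[-\gamma,\gamma]$. The derivative of $\chi(\gamma t)$ is the Dirac mass minus $\gamma\rho(\gamma t)$. Hence $\D G=F-\langle F\rangle$, and we conclude by \eqref{skew} and density.
\end{proof}

\subsection{Normal form construction}

\begin{proposition}\label{iter}
Let $F\in\A_R$ and $|F|_R\le p\le c\gamma R$. There is an analytic symplectic map $\Tr:B_{R/2}\to B_R$ such that
\[
(\Ha_0+F)\circ\Tr=\Ha_0+Z+\Rm,
\]
where $Z,\Rm\in\A_{R/2}$, $Z$ is $\gamma$-resonant, and
\begin{gather*}
|Z-\langle F\rangle|_{R/2}\le\frac{Cp^2}{\gamma R},\qquad|\Rm|_{R/2}\le Cp\,e^{-c\gamma R/p},\\
\|\Tr\xi-\xi\|\le\frac{Cp}\gamma\Big(\frac{\|\xi\|}R\Big)^{2\sigma+1}.
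\end{gather*}
The constants do not depend on $R$. The map $\Tr$ preserves real states and their $L^2$ norm, and commutes with the gauge group. If $X_F$ is tangent to $\Phi_0$, then $\Tr$ preserves $\Phi_0$.
\end{proposition}

\begin{proof}
Suppose the Hamiltonian is $\Ha_0+Z_k+F_k$ on $B_r$, starting from $Z_0=0$ and $F_0=F$. Apply Lemma \ref{homol} to $F_k$, and let $\phi^t$ be the flow of the resulting $G$. With $E=F_k-\langle F_k\rangle$ we have $\frac d{dt}\Ha_0\circ\phi^t=-E\circ\phi^t$. So composition with $\phi^1$ gives $\Ha_0+Z_{k+1}+F_{k+1}$, where $Z_{k+1}=Z_k+\langle F_k\rangle$ and
\[
F_{k+1}=(Z_k+F_k)\circ\phi^1-(Z_k+F_k)-\int_0^1(E\circ\phi^t-E)\,dt .
\]
If $|F_k|_r\le c\gamma\eta$, Lemma \ref{flow} yields
\[
|F_{k+1}|_{r-\eta}\le\frac{C}{\gamma\eta}\big(|Z_k|_r+|F_k|_r\big)|F_k|_r .
\]
Take $\eta=R/4$ in the first step. This gives $|F_1|_{3R/4}\le p_1:=Cp^2/(\gamma R)\le p$. Then perform $N=\lfloor c_1\gamma R/p\rfloor$ steps with $\eta=R/(4N)$. If $c_1$ is small, induction gives $|Z_k|\le3\|\rho\|_{L^1}p$ and $|F_k|\le2^{1-k}p_1$ on the successive balls.

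Put $Z=Z_{N+1}$ and $\Rm=F_{N+1}$, and let $\Tr$ be the composition of the flows. Their displacements sum to at most $Cp/\gamma$. Since $\Tr-I$ vanishes to order $2\sigma+1$, the Schwarz lemma gives the last estimate. Tangency to $\Phi_0$ is preserved by averaging along $U_t$ and by flows which preserve $\Phi_0$.
\end{proof}

Fix $r$ so large that $B_{r/20}$ contains all states within distance $1$ of the set $\{u\in\Phi_0:\|u\|_{L^2}\le2\}$. Fix also a constant $\gamma_0<\frac12\min(a,1)$, small enough for Lemma \ref{cluster} below in the case of a one-dimensional trap.

\begin{theorem}\label{nf}
If $\tau+g\le\nu\le\nu_*$, there is a map $\Tr$ as above such that $(\Ha_0+P)\circ\Tr=\Ha_0+Z+\Rm$ on $B_r$. Here $Z$ is a $\gamma_0$-resonant polynomial of degree at most $2\gamma_0/\nu$, and
\[
\sup_{B_r}\|\Tr-I\|+|Z|_r\le Cg,\qquad|Z-\langle P\rangle|_r\le Cg\nu,\qquad|\Rm|_r\le Cg\delta_*^3 .
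\]
\end{theorem}

\begin{proof}
We work on a ball which is much larger than needed when $g\ll\nu$. Apply Proposition \ref{iter} with
\[
F=P,\qquad\gamma=\gamma_0,\qquad R=8r(\nu/g)^{1/(4\sigma)},\qquad p=CgR^{2\sigma+1}.
\]
Then $p/R=C\sqrt{g\nu}\le C\nu$. By \eqref{schwarz}, restriction to $B_r$ replaces the prefactor $p$ by $Cg$ in the estimates. Since $\sqrt{\nu/g}\ge\frac12\log(e\nu/g)$, the remainder is at most
\[
Cg\,e^{-c/\sqrt{g\nu}}\le Cg\,(g/e\nu)^{c/\nu}.
\]
Now replace $Z$ by $Z^{[m]}$, with $m=\lfloor\gamma_0/\nu\rfloor$, and add the difference to $\Rm$. By \eqref{schwarz} this difference is at most $Cg(2r/R)^{2m-2\sigma}\le Cg(g/e\nu)^{c/\nu}$. Taylor components of a $\gamma_0$-resonant function are $\gamma_0$-resonant, because $U_t$ is linear. It remains to choose the constant in $\delta_*$, and to note that $\delta_*\le C\nu$.
\end{proof}

\subsection{Structure of the normal form}

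In the new coordinates we write a state as $u+z$, with $u\in\Phi_0$ and $z\in\operatorname{Ran}\Pi_c$.

\begin{lemma}\label{struct}
Let $Z\in\A_r$ be a $\gamma$-resonant polynomial of degree at most $2\gamma/\nu$, where $\gamma\le\gamma_0$ and $\tau\le\nu$. Then
\[
Z(u+z)=Z^0(u)+\int\bar z\,B(u)z\,dx+Z^{\ge3}(u,z),
\]
where $Z^{\ge3}$ is $\gamma$-resonant and vanishes to third order in $z,\bar z$. For real states $B(u)$ is symmetric, and
\begin{equation}\label{band}
1_I(A)\,B(u)\,1_{I'}(A)=0\qquad\text{if }\dist(I,I')>2\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Use an eigenbasis of $A$ in $\Phi_0$. Consider a term $u^k\bar u^l\,b$ of $Z$, where $b$ is a linear or bilinear form of given type in $z,\bar z$. It is extracted from $Z$ by polarization and by scalings which commute with $U_t$, so it is $\gamma$-resonant. By gauge invariance $|k|,|l|\le\gamma/\nu$. Hence $u^k\bar u^l$ oscillates along $U_t$ with a frequency in $[-\gamma,\gamma]$. Therefore $b$, evaluated along $U_t$, has spectrum in $[-2\gamma,2\gamma]$.

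Now take the arguments of $b$ in spectral subspaces of $A$ for bounded sets $I,I'\subset[a,\infty)$. Approximating $A$ by operators with finite spectrum, we see that the spectrum of $b$ along $U_t$ lies in the closure of $\pm I$ for linear forms, of $\pm(I+I')$ for the types $zz$ and $\bar z\bar z$, and of $I-I'$ for the type $\bar zz$. A function with empty spectrum vanishes. Since $2\gamma<a$, only the type $\bar zz$ survives, and it satisfies \eqref{band}.
\end{proof}

If $|Z|_r\le Cg$, Cauchy's inequality gives, on a smaller ball, $\|B(u)\|_{\X^s\to\X^s}\le Cg$ and
\begin{equation}\label{cubic}
\|\Pi_cX_{Z^{\ge3}}\|\le Cg\|z\|_s^2,\qquad\|\Pi X_{Z^{\ge3}}\|+|Z^{\ge3}|\le Cg\|z\|_s^3 .
\end{equation}

For a one-dimensional trap let $a_1\le a_2\le\dots$ be the eigenvalues of $A$. Split those with $j>n$ into clusters, cutting at every gap larger than $2\gamma$. Define $\tilde A$ on $\operatorname{Ran}\Pi_c$ by replacing each $a_j$ with the smallest element $\tilde a_j$ of its cluster.

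\begin{lemma}\label{cluster}
One has $0\le A-\tilde A\le C\gamma A$ on $\operatorname{Ran}\Pi_c$. In particular $\tilde A\asymp A$ for $\gamma\le\gamma_0$, if $\gamma_0$ is small. In the setting of Lemma \ref{struct}, $\tilde A$ commutes with $B(u)$.
\end{lemma}

\begin{proof}
We have $V-1\ge c\min_j(x-x_j)^2$. For $E\ge a$ the Golden--Thompson inequality gives
\[
\#\{a_j\le E\}\le C\operatorname{tr}e^{-(H_0-1)/(\hbar E)}\le C\sqrt{E/\hbar}\int e^{-(V-1)/(\hbar E)}dx\le CE .
\]
Thus $a_j-\tilde a_j\le2\gamma j\le C\gamma a_j$. The last claim follows from \eqref{band}.
\end{proof}

\subsection{Stability estimates}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Tr$ from Theorem \ref{nf}. This gives i. By Cauchy's inequality $\Tr$ is $C^1$-close to the identity on $B_{r/2}$. So for a normalized state $\psi=\Tr(u+z)$,
\[
\tfrac12\|z\|_s\le\dist_s(\psi,\M)\le2\|z\|_s .
\]
The differential $d\Tr$ is symplectic and has a bounded inverse on $\X^s$. By duality it is bounded on $\X^{-s}$, and by interpolation on $L^2$. Hence also $\dist_0(\psi,\M)\le C\|z\|_{L^2}$.

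Conservation of the $L^2$ norm gives $\|u\|_{L^2}\le1$. So the solution exists and stays in the domain of the normal form as long as $\|z\|_s$ is small. There
\begin{equation}\label{zeq}
i\dot z=(A+B(u))z+O\big(g\|z\|_s^2+g\delta_*^3\big)\quad\text{in }\X^s .
\end{equation}
The functionals $\N$ below are invariant under $U_t$, so they can be differentiated along solutions.

\smallskip
\emph{Item ii.} Let $E_k=1_{[k,k+1)}(A)\Pi_c$. For $L\ge1$ put
\[
f_k=(1+\theta k/L)^{s/2},\qquad\N=\sum_{k\ge0}f_k^2\|E_kz\|_{L^2}^2 .
\]
Then $\|z\|_{L^2}\le\N^{1/2}\le C\|z\|_s\le CL^{s/2}\N^{1/2}$. By \eqref{band}, $E_kB(u)E_l=0$ for $|k-l|\ge2$. For $|k-l|=1$ this operator is $O(g)$ on $L^2$, because the weights of $\X^s$ are comparable on adjacent windows. Also $|f_k^2-f_l^2|\le CL^{-1}f_kf_l$ in that case. Since $B(u)$ is symmetric, it contributes at most $CgL^{-1}\N$ to $|\dot\N|$. Therefore
\[
\Big|\frac d{dt}\N^{1/2}\Big|\le Cg\big(L^{-1}\N^{1/2}+L^s\N+\delta_*^3\big).
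\]
Given $t$ as in ii, take $L=1+g|t|$. Then $g|t|/L\le1$ and $g|t|L^s\delta$ is small. Gronwall's lemma and a continuity argument give $\N^{1/2}\le C\delta$ up to time $t$. This proves ii.

\smallskip
\emph{Item iii.} Take $\gamma=\gamma_0$ and $\N=\|(1+\theta\tilde A)^{s/2}z\|_{L^2}^2\asymp\|z\|_s^2$. The linear part of \eqref{zeq} conserves $\N$. Hence $|\frac d{dt}\N^{1/2}|\le Cg(\N+\delta_*^3)$, which proves iii.

\smallskip
\emph{Item iv.} Put $\gamma=C_1\nu|\log(\nu\delta)|$, with $C_1$ large. If $\gamma>\gamma_0$, the claim follows from iii. Otherwise apply Proposition \ref{iter} once more, with this $\gamma$, $F=Z$ and $R=r$, and truncate the new normal form at degree $2\lfloor\gamma/\nu\rfloor$. By Lemma \ref{struct}, $X_Z$ is tangent to $\Phi_0$. So the new transformation preserves $\Phi_0$. It is $C^1$-close to the identity, hence it changes $\|z\|_1$ by at most a factor $2$. On $B_{r/4}$ the total remainder is at most
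\[
Cg\big(e^{-c\gamma/\nu}+\delta_*^3\big)\le Cg\nu\delta^2 .
\]
We keep the notation $u,z,Z$ for the new objects, and define $\tilde A$ with the new $\gamma$. Let
\[
\N=\int\bar z\tilde Az=\Ha_0-\int\bar uAu-\int\bar z(A-\tilde A)z\asymp\|z\|_1^2 .
\]
Only $Z^{\ge3}$ and the remainder change $\N$. The function $t\mapsto Z^{\ge3}(U_t\xi)$ has spectrum in $[-\gamma,\gamma]$ and is bounded by $Cg\|z\|_1^3$. Bernstein's inequality and \eqref{skew} give
\[
|d\Ha_0\cdot X_{Z^{\ge3}}|\le C\gamma g\|z\|_1^3 .
\]
By \eqref{cubic} and Lemma \ref{cluster}, the derivatives of the other two terms of $\N$ along $X_{Z^{\ge3}}$ are bounded by $C\tau g\|z\|_1^3$ and $C\gamma g\|z\|_1^3$. Thus $|\frac d{dt}\N^{1/2}|\le Cg\gamma(\N+\delta^2)$, and iv follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Note that $\delta_*\le Cg^2$. The first estimate follows from item ii with $\delta=\delta_*$, respectively from item iv with $\delta=Cg$. The second follows from conservation of energy, because
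\[
(\Ha_0+P)(\psi)-\mathcal K_0(\Pi\psi)=O\big(\|\Pi_c\psi\|_s^2+g\|\Pi_c\psi\|_s\big).\qedhere
\]
\end{proof}

\subsection{Optimality of the range}

\begin{proof}[Proof of Theorem \ref{range}]
Write the equation as $i\dot\psi=A\psi\pm gY(\psi)$, with $Y(\psi)=\ell^{d\sigma}|\psi|^{2\sigma}\psi$. By Lemma \ref{algebra}, $Y$ is Lipschitz on bounded sets of $\X^s$, uniformly in $\hbar$. Let $\eta$ be the supremum to be estimated. We may assume that $\eta$ is smaller than a fixed constant.

Put $f=\Pi_cY(\Pi\psi^0)$, so that $\|f\|_s\le C$. By the harmonic approximation, $\Pi\psi^0$ is, up to $o(1)$ in $L^2$, a combination of the Gaussian ground states of the wells, with norm at least $1/2$. It is $O(\ell^{-d/2})$ in $L^\infty$. The $(2\sigma+1)$-th power of a Gaussian is not a multiple of that Gaussian. Hence $\|f\|_{L^2}\ge c$.

The velocity of $\Pi\psi^t$ is $O(1+g)$, and $|\langle A\Pi_c\psi^t,f\rangle|\le C\eta$. So
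\[
i\frac d{dt}\langle\Pi_c\psi^t,f\rangle=\pm g\Big(\|f\|_{L^2}^2+O\big(\eta+(1+g)t\big)\Big)+O(\eta).
\]
Integrating up to $t=c/(1+g)$ gives $\eta\ge cg/(1+g)$.
\end{proof}

\subsection{Optimality of the time scale}

Let $V\in\V$. The construction of Theorem \ref{nf} commutes with the reflection $x\mapsto-x$, and we restrict to even functions. Let $\varphi_0,\varphi_1,\dots$ be the real normalized even eigenfunctions of $A$, with eigenvalues $0=\alpha_0<\alpha_1<\dots$. The even part of $\Phi_0$ is spanned by $\varphi_0$. Let $h_j$ be the normalized Hermite functions. For fixed $j$, uniformly on $\V$,
\begin{equation}\label{herm}
\alpha_j=2j+o(1),\qquad\varphi_j=(4\hbar)^{-1/4}h_j\Big(\frac{|x|-1}{\sqrt\hbar}\Big)+o(1)\quad\text{in }L^2 .
\end{equation}

By parity and gauge invariance, $\nabla_{\bar u}Z^0(\varphi_0)=\beta\varphi_0$ with $\beta=O(g)$ real. Put $\mathcal L=A+B(\varphi_0)-\beta$ on the even part of $\operatorname{Ran}\Pi_c$. By \eqref{band} and \eqref{herm}, for fixed $j\ge1$,
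\[
\mathcal L\varphi_j=\Omega_j\varphi_j,\qquad\Omega_j=\alpha_j+O(g).
\]

For fixed $\hbar$, the number $\Omega_j$ depends continuously on $V\in\V$ in the $C^{s+3}$ topology. Indeed, the number of steps in Theorem \ref{nf} and the degree of $Z$ depend only on $g$ and $\nu$. So the coefficients of $Z$ are obtained from $P$ by a fixed finite sequence of Poisson brackets and of averages along $U_t$ with integrable kernels. The group $U_t$ is uniformly bounded, and is norm continuous in $V$ locally uniformly in $t$.

Given $M\ge1$, let $\Ch=\{1,2,4,\dots,2^M\}$ and $J=2^{M+1}$. For $1\le j\le J$ define
\[
\Omega_j^*=2j\quad\text{if }j\in\Ch,\qquad\Omega_j^*=2j+g\quad\text{if }j\notin\Ch .
\]

\begin{lemma}\label{tune}
There is $V\in\V$ such that, for every $M$, along a sequence $\hbar\to0$,
\begin{equation}\label{tuned}
|\Omega_j-\Omega_j^*|\le g\delta^2,\qquad1\le j\le J .
\end{equation}
\end{lemma}

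\begin{proof}
Let $V'\in\V$ coincide with $V_0$ near $\pm1$, with $\|V'-V_0\|_{C^{s+3}}<1/2$. Truncated Hermite functions are quasimodes, so $\alpha_j(V')=2j+O(\hbar^\infty)$. The functions $h_j^2-h_0^2$, $1\le j\le J$, are linearly independent on $(1,2)$. Choose real $W_l\in C_c^\infty(1,2)$ with $\int W_l(h_j^2-h_0^2)$ equal to $1$ for $j=l$ and to $0$ otherwise. For a large fixed $k$ and $q\in\R^J$, $|q|\le\hbar^k$, put
\[
V_q=V'+\hbar\sum_{l=1}^Jq_lW_l\Big(\frac{|x|-1}{\sqrt\hbar}\Big).
\]
The Feynman--Hellmann formula and \eqref{herm} give $\alpha_j(V_q)=\alpha_j(V')+q_j+o(\hbar^k)$. Since $g=O(\hbar^\infty)$, the continuous map $q\mapsto(\Omega_j(V_q)-\Omega_j^*)_{j\le J}$ differs from the identity by $o(\hbar^k)$. By Brouwer's theorem it has a zero for every small $\hbar$. The potential $V_q$ still coincides with $V_0$ near $\pm1$, and $V_q-V'\to0$ in $C^k$ as $\hbar\to0$.

Iterate this step, starting from $V_0$, along a sequence $M_1,M_2,\dots$ which takes every value infinitely often. At step $i$ choose $\hbar_i<1/i$ so small that the perturbation has norm at most $2^{-i-2}$ in $C^{s+3+i}$. Require also that the inequalities \eqref{tuned} obtained at $\hbar_1,\dots,\hbar_{i-1}$ remain strict, which is possible by continuity. The limit potential is smooth, belongs to $\V$, and satisfies \eqref{tuned} at every $\hbar_i$, with $M=M_i$.
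\end{proof}

Fix this $V$, an integer $M$ and the corresponding sequence. From now on constants may depend on $M$. For the Hermite polynomials $\mathrm H_j$, formula 7.375.1 of \cite{GR} gives
\[
\int_\R\mathrm H_j^2\,\mathrm H_{2j}\,e^{-2y^2}dy=\sqrt{\pi/2}\,\big((2j-1)!!\big)^2 .
\]
Hence $b_j:=\frac12\int h_0h_j^2h_{2j}>0$. Consider the dyadic system
\begin{equation}\label{dyadic}
\dot w_j=b_{j/2}\,w_{j/2}^2-2b_jw_jw_{2j},\qquad j\in\Ch,
\end{equation}
where terms with an index outside $\Ch$ are omitted.

\begin{lemma}\label{approx}
Let $w$ be a real solution of \eqref{dyadic} and $T>0$. Along the sequence, \eqref{nls} has a solution of the form
\[
\psi^t=\Tr\Big(e^{-i\vartheta(t)}\big[(1-\|\zeta\|_{L^2}^2)^{1/2}\varphi_0+\zeta(t)\big]\Big),\qquad\zeta\in\operatorname{Ran}\Pi_c,
\]
such that, uniformly for $0\le t\le T/(g\delta)$,
\[
\Big\|\zeta(t)-i\delta\sum_{j\in\Ch}w_j(g\delta t)\,e^{-2ijt}\varphi_j\Big\|_s=o(\delta).
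\]
\end{lemma}

\begin{proof}
Take $\zeta(0)=i\delta\sum w_j(0)\varphi_j$, and remove the phase $e^{-i\lambda_1t/\hbar}$ as before. As long as $\|\zeta\|_s\le C\delta$, the amplitude of $\varphi_0$ is $1+O(\delta^2)$. The equation for $u$ gives $\dot\vartheta=\beta+O(g\delta^2)$. Therefore
\begin{equation}\label{zeta}
i\dot\zeta=\mathcal L\zeta+Q(\zeta)+O(g\delta^3),
\end{equation}
where $Q$ is the $\bar z$-gradient of the cubic part of $Z^{\ge3}(\varphi_0,\cdot)$.

Let $\zeta=\sum_{j\in\Ch}\zeta_j\varphi_j$. Since $Z$ is $\gamma_0$-resonant and $\alpha_0=0$, \eqref{herm} shows that $Q(\zeta)=\sum_{j\le J}Q_j(\zeta)\varphi_j$. It also shows that $Q_j$ contains only the monomials $\zeta_k\zeta_l$ with $k+l=j$ and $\zeta_k\bar\zeta_l$ with $k-l=j$.

The cubic part of $P(\varphi_0+\zeta)$ is $\epsilon\hbar^{-1}\int\varphi_0(\zeta^2\bar\zeta+\bar\zeta^2\zeta)$, and $\epsilon\hbar^{-3/2}=g$. The coefficient of $\zeta_j^2\bar\zeta_{2j}$ in it is $g(b_j+o(1))$, by \eqref{herm} and the $L^\infty$ bound of Lemma \ref{algebra}. This monomial has frequency $o(1)$, so it is unchanged in $\langle P\rangle$. Moreover $Z-\langle P\rangle=o(g)$. A sum of two powers of $2$ is a power of $2$ only if they are equal. So for $j\in\Ch$
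\[
Q_j(\zeta)=g\big(b_{j/2}\zeta_{j/2}^2+2b_j\bar\zeta_j\zeta_{2j}\big)+o(g\|\zeta\|_s^2).
\]

Now put $v_j=i\delta w_j(g\delta t)$ for $j\in\Ch$, and $v^\Ch=\sum_{j\in\Ch}v_j\varphi_j$. For the other $j\le J$ put $v_j=-g^{-1}Q_j(v^\Ch)$, so that $v_j=O(\delta^2)$ and $\dot v_j=O(g\delta^3)$. Let $\zeta^{\rm app}=\sum_{j\le J}e^{-2ijt}v_j\varphi_j$. By the selection rule above, the $j$-th component of $i\dot\zeta^{\rm app}-\mathcal L\zeta^{\rm app}-Q(\zeta^{\rm app})$ is
\[
e^{-2ijt}\big(i\dot v_j+(2j-\Omega_j)v_j-Q_j(v^\Ch)\big),
\]
up to a vector of norm $O(g\delta^3)$. For $j\in\Ch$ this is $o(g\delta^2)$, by \eqref{dyadic} and \eqref{tuned}. For $j\notin\Ch$ it is $O(g\delta^3)$, by \eqref{tuned} and the choice of $v_j$.

The group $e^{-it\mathcal L}$ is uniformly bounded on $\X^s$, since $\mathcal L$ is selfadjoint and commutes with $\tilde A$. The map $Q$ has Lipschitz constant $Cg\delta$ on the ball of radius $C\delta$. Duhamel's formula for \eqref{zeta} gives
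\[
\|\zeta-\zeta^{\rm app}\|_s(t)\le C\delta^2+o(g\delta^2)\,t+Cg\delta\int_0^t\|\zeta-\zeta^{\rm app}\|_s\,dt' .
\]
By Gronwall's lemma the difference is $o(\delta)$ for $t\le T/(g\delta)$. This also closes the continuity argument.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $w(0)=(\varrho,0,\dots,0)$. By Lemma \ref{cascade}, for large $T$ the vector $w(T)$ is as close as we wish to $(0,\dots,0,2^{-M/2}\varrho)$.

For i, take $\varrho$ small and independent of $M$, so that the solution of Lemma \ref{approx} has $\dist_s(\psi^0,\M)\le\delta$. Since $\|\varphi_j\|_s\asymp j^{s/2}$, at time $T/(g\delta)$ its distance from $\M$ is at least $c\,2^{M(s-1)/2}\delta$, with $c$ independent of $M$.

For ii, take $\varrho=2^{M/2-2}$ and use the solution $-w(T-\cdot)$ of \eqref{dyadic}. Its Euclidean norm is at most $1/2$ initially, and equals $\varrho$ at time $T$. We have $H_0\le K$, and $H_0=1+O(\hbar)$ on $\varphi_1,\dots,\varphi_J$. Also $\Tr-I=O(g)=o(\delta)$. So $\|H_0^{s/2}\Pi_c\psi^0\|_{L^2}\le\delta$, while $\|\Pi_c\psi^t\|_{L^2}\ge\varrho\delta/2$ at $t=T/(g\delta)$.

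In both cases it remains to choose $M$ large in terms of $\Lambda$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{algebra}}\label{appA}

Put $x=\ell y$. Then $K=-\Delta_y+U$, with $U=1+(V-1)/\kappa\ge V$. The factor $\ell^{-d/2}$ comes from the dilation, so it suffices to prove the inequalities in the variable $y$ with uniform constants.

We first claim that $|\partial_y^\alpha U|\le C_\alpha U$ uniformly. For $|\alpha|\ge2$ this holds because $\ell\le1$ and $\ell^2/\kappa=\theta^2\le1$. For $|h|\le1$, Hypothesis \ref{hyp} gives
\[
0\le V(x+h)-1\le V(x)-1+\nabla V(x)\cdot h+CV(x)|h|^2 .
\]
Choosing $h=-\nabla V/(2CV)$, with $C$ large, we get $|\nabla V|^2\le C(V-1)V$. Hence $|\nabla_yU|\le C\theta\sqrt{UV}\le CU$, and the claim follows.

Let $\tn\phi_k^2=\sum_{|\alpha|\le k}\|U^{(k-|\alpha|)/2}\partial^\alpha\phi\|_{L^2}^2$. We show by induction that $\tn\phi_k\asymp\|\phi\|_k$ on $C_c^\infty$, which is a core for every power of $K$ \cite{Ch}. The cases $k=0,1$ are clear. The identity
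\[
\|K\phi\|_{L^2}^2=\|\Delta\phi\|_{L^2}^2+\|U\phi\|_{L^2}^2+2\|U^{1/2}\nabla\phi\|_{L^2}^2-\int\Delta U\,|\phi|^2
\]
gives $\tn\phi_2\le C\|K\phi\|_{L^2}$. Apply this to $U^{(k-|\alpha|)/2}\partial^\alpha\phi$ for $|\alpha|\le k$. By the claim, all commutator terms are bounded by $C\tn\phi_{k+1}$. Thus
\[
\tn\phi_{k+2}\le C\tn{K\phi}_k+C\tn\phi_{k+1}\le C\|\phi\|_{k+2}.
\]
Conversely $\tn{K\phi}_k\le C\tn\phi_{k+2}$ by the Leibniz rule, which completes the induction.

The function $U$ varies by a bounded factor on unit cubes. Interpolating the intermediate derivatives on each cube, we obtain $\|\phi\|_s\asymp\|\phi\|_{H^s}+\|U^{s/2}\phi\|_{L^2}$. The lemma follows, since $H^s$ is an algebra embedded in $L^\infty$ for $s>d/2$. \qed

\section{Technical lemmas}\label{appB}

The first lemma is standard; see \cite{Ba} and \cite[Appendix B]{BS}.

\begin{lemma}\label{flow}
Let $F,G\in\A_r$, $0<\eta<r$ and $|G|_r\le\eta/4$. For $|t|\le1$ the flow $\phi^t$ of $G$ is defined on $B_{r-\eta/4}$, moves points by at most $|G|_r$, and
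\[
|F\circ\phi^t-F|_{r-\eta}\le4\eta^{-1}|F|_r|G|_r .
\]
\end{lemma}

\begin{proof}
The first claims follow by integrating the equation. On $B_{r-3\eta/4}$, Cauchy's inequality gives $\|d\phi^{-t}-I\|\le2|G|_r/\eta$ and $\|dX_F\|\le2|F|_r/\eta$. Now use $X_{F\circ\phi^t}(\xi)=d\phi^{-t}(\phi^t\xi)X_F(\phi^t\xi)$.
\end{proof}

\begin{lemma}\label{cascade}
The solution of \eqref{dyadic} with $w(0)=(\varrho,0,\dots,0)$, $\varrho>0$, tends to $(0,\dots,0,2^{-M/2}\varrho)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
The quantity $\sum jw_j^2=\varrho^2$ is conserved. So $w$ and its derivatives are bounded, and $\dot w_j\to0$ whenever $w_j$ converges. The last component is nondecreasing, hence converges. Its equation then gives $w_{2^{M-1}}\to0$. If $w_j\to0$ for some $j>1$, the equation for $w_j$ gives $w_{j/2}\to0$. So all components but the last tend to zero, and the conservation law gives the limit of the last.
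\end{proof}

\end{document}
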